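\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\clfw}{\overline{\Lambda}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Soliton cellular automata at every node]{Soliton cellular automata at every node of an affine Dynkin diagram}
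\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solitons, the scattering rule, and the phase shift of the soliton cellular automaton built on $B^{r,1}$, for every affine type and every node $r$. This proves a conjecture of Liu and Scrimshaw in the untwisted types and a corrected form of it in the twisted types. The proof equips the states with crystal operators for a smaller affine algebra. These operators commute with time evolution and connect every state to a state of the box-ball system.
\end{abstract}

\maketitle

\section{Introduction}

A soliton cellular automaton (SCA) evolves a row of cells, almost all of them vacant, in such a way that certain finite patterns travel at constant speed and survive collisions. The prototype is the box-ball system~\cite{TS90}. There a block of $\ell$ balls has speed $\ell$, and blocks of lengths $\ell_1<\ell_2$ come out of a collision displaced by $2\ell_1$ cells.

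Crystal theory attaches an SCA to an affine Lie algebra $\g$ and a node $r\neq 0$ of its Dynkin diagram~\cite{FOY00,HKT00}. The cells take values in the Kirillov--Reshetikhin (KR) crystal $B^{r,1}$, and solitons acquire internal labels. Their scattering was computed for $r=1$ in the nonexceptional types~\cite{FOY00,HKOTY02}, for all $r$ in type $A_n^{(1)}$~\cite{Y04}, and for individual nodes in types $D_n^{(1)}$, $D_4^{(3)}$ and $G_2^{(1)}$~\cite{bM12,MOW12,MW13,Y07}. Each time, the labels form KR crystals of a smaller affine algebra and are exchanged by its combinatorial $R$-matrix.

Liu and Scrimshaw formulated this pattern as a conjecture for all $\g$ and $r$~\cite[Conj.~2.10]{LS}. They attacked it with rigged configurations, as had been done in type $A_n^{(1)}$ in~\cite{KOSTY06}. Their proof requires $r$ to be adjacent to $0$ or in the orbit of $0$. For the scattering rule and the phase shift, it also requires the crystal of labels to be classically irreducible. It further assumes two conjectures on the rigged configuration bijection, which are theorems in the nonexceptional types~\cite{OSS18}. To our knowledge, the general case has remained open. This includes $3\le r\le n-2$ in type $D_n^{(1)}$ and seven of the eight nodes of type $E_8^{(1)}$.

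We settle the problem for all $\g$ and $r$, without using rigged configurations. Theorem~\ref{thm:solitons} identifies the solitons of each length with an explicit product of KR crystals. Theorem~\ref{thm:scattering} shows that any number of solitons of distinct lengths scatter by combinatorial $R$-matrices, with two-body phase shift
\[
2\ell_1-\sum_K C_K H_K .
\]
Here $K$ runs over the components of the Dynkin diagram with $0$ and $r$ removed, $H_K$ is a local energy, and $C_K$ is an explicit constant, equal to $1$ in the untwisted types. In some twisted types the conjecture has to be corrected (Remark~\ref{rem:correction}). We also obtain the long-time behavior of an arbitrary state (Theorem~\ref{thm:resolution}).

The earlier proofs use the symmetry of the SCA under a finite-type Levi subalgebra. We extend this symmetry to the affinization of that subalgebra. The missing crystal operators are obtained by changing the vacuum with the affine Weyl group, applying an ordinary crystal operator, and changing the vacuum back. Our key result, Theorem~\ref{thm:reduction}, says that these operators connect every state to a state of the box-ball system.

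Several ingredients have precedents. Hatayama, Kuniba and Takagi~\cite{HKT01} let the Weyl group change the vacuum, and they showed for $r=1$ in the nonexceptional types that time evolution is a translation. Our conjugated operators are crystal analogs of the generators that Beck~\cite{Beck94} constructs with the braid group. Takagi~\cite{T05} reduced the SCA of type $A_n^{(1)}$ with $r=1$ to the box-ball system by different means. Solving a dynamics by moving to a simple state with an affine crystal symmetry is the method of~\cite{IMS23} for skew RSK dynamics; see also~\cite{IMSS26}. The use of extremal elements and translations in Theorem~\ref{thm:reduction} is modeled on~\cite{AK97}.

The usual time evolution $T_s$ needs the KR crystal $B^{r,s}$, whose existence is, as far as we know, still open at some exceptional nodes. We do not prove its existence. Instead, we define $T_\infty$ as a translation, which needs only $B^{r,1}$, and prove that it agrees with $T_s$ for large $s$ whenever $B^{r,s}$ exists.

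Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:crystal} constructs the affine symmetry and proves the reduction to the box-ball system. Solitons are classified in Section~\ref{sec:solitons}, and their scattering is computed in Section~\ref{sec:scattering}. Section~\ref{sec:summary} compares the outcome with the conjecture.

\section{Background}
\label{sec:background}

We follow the conventions of~\cite{LS}. Let $\g$ be an affine Kac--Moody algebra with index set $I$, Cartan matrix $A_{ij}=\inner{\alpha_i^\vee}{\alpha_j}$, and Weyl group $W$. Put $I_0=I\setminus\{0\}$, and let $\g_0$, $W_0$ and $\clfw_i$ be the classical subalgebra, its Weyl group, and its fundamental weights. We write $i\sim j$ for adjacent nodes of $I_0$. \emph{The node $r=n$ of types $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$ is excluded until Section~\ref{sec:last_node}.}

Scale the null root $\delta$ so that its coefficient of $\alpha_0$ is $1$. Let $V$ be the real span of the classical coroots. We view a level zero weight $\beta=\overline\beta+k\delta$ as the affine function $v\mapsto\overline\beta(v)+k$ on $V$. The real roots cut $V$ into alcoves $w\Al$ for $w\in W$, where $\Al$ is the region on which all $\alpha_i$ are positive. The roots $w\alpha_i$ are the \defn{walls} of $w\Al$. We write $\overline w$ for the linear part of $w$, and $t_\eta$ for the translation by $\eta\in V$.

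Let $d_r>0$ be minimal such that $\alpha_r+d_r\delta$ is a root. Define $\xi_r\in V$ by $\alpha_r(\xi_r)=d_r$ and $\alpha_j(\xi_r)=0$ for $j\in I_0\setminus\{r\}$. By the description of the real roots in~\cite[Prop.~6.3]{Kac}, $t_{\xi_r}$ permutes them. Let $\widetilde W$ be generated by $W$ and all translations with this property. Then $\widetilde W=W\rtimes\Omega$ for a group $\Omega$ of diagram automorphisms whose linear parts lie in $W_0$.

In a tensor product of crystals, a factor $b$ contributes $\varphi_i(b)$ signs $-$ followed by $\varepsilon_i(b)$ signs $+$. We \defn{pair} a $+$ with a $-$ to its right as in bracket matching. Then $e_i$ reverses the leftmost unpaired $+$, and $f_i$ reverses the rightmost unpaired $-$. A crystal is \defn{regular} if its restriction to every finite-type subdiagram is a sum of highest weight crystals. On a regular crystal, the operators $S_i$ that reverse the $i$-strings define an action $w\mapsto S_w$ of $W$~\cite{K94}.

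A monomial $X$ in the crystal operators is a partial bijection, with inverse $X^{-1}$. Two elements of crystals are \defn{similar} if the same monomials annihilate them.

\begin{lemma}
\label{lem:similar}
Let $c$ and $c'$ be similar elements of connected crystals, each the only element of its weight. Then $Xc\mapsto Xc'$ is an isomorphism.
\end{lemma}

\begin{proof}
If $Xc=Yc\neq0$, then $Y^{-1}Xc'$ is nonzero and has the weight of $c'$, so $Xc'=Yc'$. The same holds with $c$ and $c'$ exchanged.
\end{proof}

\subsection{Kirillov--Reshetikhin crystals}

Let $O\subseteq I_0$ be a nonempty set of pairwise nonadjacent nodes. Put $\lambda=\sum_{r\in O}\clfw_r$ and $J=I_0\setminus O$. The main case is $O=\{r\}$; larger sets are used only as a tool in simply-laced types.

An \defn{LS path}~\cite{L95} is a piecewise linear path, defined on an interval with integer endpoints, whose directions lie in $W\lambda$ and obey the following rule. If the direction changes from $\nu$ to $\nu'$ at time $a$, then there is a saturated chain $\nu=\mu_0,\dots,\mu_k=\nu'$ with
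\[
\mu_j=s_{\beta_j}\mu_{j-1}=\mu_{j-1}+n_j\beta_j,\qquad n_j>0,\qquad an_j\in\ZZ,
\]
where the $\beta_j$ are positive real roots. Littelmann's root operators preserve LS paths. In finite type, the LS paths on a given interval form a highest weight crystal.

Let $B$ be the crystal of LS paths on $[0,1]$ modulo $\delta$. Naito and Sagaki showed that $B$ is finite, regular, connected, and isomorphic to $\bigotimes_{r\in O}B^{r,1}$; see~\cite{NS05,NS08} and~\cite[Sec.~2]{PS18}. We call its elements \defn{letters}. A tensor product of letters is their concatenation, read from right to left. An element $\tau\in\Omega$ acts on $B$ by applying $\overline\tau$ to paths, and $S_\tau e_i=e_{\tau(i)}S_\tau$. So $\widetilde W$ acts on every $B^{\otimes N}$.

The weights of $B$ lie in the convex hull of $W_0\lambda$. For $\mu\in W_0\lambda$, the straight path $u_\mu$ is the only letter of weight $\mu$. It has $|\inner{\alpha_i^\vee}{\mu}|$ signs for the node $i$, all equal. Put $u=u_\lambda$. When $O=\{r\}$, the \defn{depth} of a letter $b$ is the coefficient of $\alpha_r$ in $\lambda-\wt(b)$. It is a positive integer unless $b=u$.

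The KR crystals that will label solitons are of two known kinds. The first are those of nonexceptional type~\cite{FOS09,OS08}. The second are the $B^{j,s}$ of simply-laced type with $\clfw_j$ minuscule, which are classically isomorphic to $B(s\clfw_j)$~\cite{C01,KMN92b}; see also~\cite{JS26}. Their tensor products are connected and have a unique \defn{maximal element} of top weight~\cite{AK97,O13}. They have combinatorial $R$-matrices $R$ and local energies $H$~\cite{KMN92a}, and so does $B\otimes B$, where $R$ is the identity~\cite{NS08}.

We normalize $H$ as in the examples of~\cite{LS}. It vanishes on the maximal element. It increases by $1$ when $e_0$ acts on the left factor of both $b\otimes b'$ and $R(b\otimes b')$, decreases by $1$ when $e_0$ acts on both right factors, and is otherwise unchanged by the $e_i$.

We use the standard foldings $\phi\colon\widetilde I\to I$ of a simply-laced type $\widetilde\g$ onto $\g$:
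\begin{gather*}
A_{2n-1}^{(1)}\to C_n^{(1)},\,D_{n+1}^{(2)},\,A_{2n}^{(2)},\,A_{2n}^{(2)\dagger},\qquad D_{n+1}^{(1)}\to B_n^{(1)},\,A_{2n-1}^{(2)},\\
E_6^{(1)}\to F_4^{(1)},\,E_6^{(2)},\qquad D_4^{(1)}\to G_2^{(1)},\,D_4^{(3)}.
\end{gather*}
For a long root $\alpha_i$ of an untwisted type, the scaling factor $\gamma_i$ is the order of the folding. Also $\gamma_n=2$ in type $A_{2n}^{(2)}$ and $\gamma_0=2$ in type $A_{2n}^{(2)\dagger}$. All other $\gamma_i$ equal $1$. A \defn{virtualization} is an injection into a crystal of type $\widetilde\g$ that preserves maximal elements, sends $e_i$ to $\prod_{\phi(j)=i}e_j^{\gamma_i}$ and likewise for $f_i$, and multiplies $\varepsilon_i$ and $\varphi_i$ by $\gamma_i$. Virtualizations can be tensored~\cite{OSS03}.

\begin{thm}
\label{thm:virtual}
\leavevmode
\begin{enumerate}[{\rm (a)}]
\item {\rm\cite{PS18}} Applying $\Lambda_i\mapsto\gamma_i\sum_{\phi(j)=i}\Lambda_j$ to paths gives a virtualization of $B^{r,1}$ in $\bigl(\bigotimes_{\phi(j)=r}\widetilde B^{j,1}\bigr)^{\otimes\gamma_r}$.
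\item {\rm\cite{O13,OSS18}} In nonexceptional types, $B^{r,s}$ has a virtualization in $\bigotimes_{\phi(j)=r}\widetilde B^{j,\gamma_rs}$. For $r=n$ in types $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, the target is instead $\widetilde B^{n,s}\otimes\widetilde B^{n,s}$.
\end{enumerate}
\end{thm}

\subsection{Soliton cellular automata}

A \defn{state with background} $\mu\in W_0\lambda$ is a word
\[
p=\cdots\otimes b_1\otimes b_0\otimes b_{-1}\otimes\cdots
\]
with $b_k=u_\mu$ for almost all $k$. The background is $\lambda$ unless we say otherwise. Sites are numbered from right to left, and $z$ is the shift by one site to the left. Let $p_N$ be the truncation of $p$ to the sites $|k|\le N$, and put $\wt(p)=\sum_k(\wt(b_k)-\mu)$. The states of~\cite{LS} are included by appending $u$'s on the right. For $r\in O$, let $p_{r,\ell}$ be the state with $f_ru$ at the sites $0,\dots,\ell-1$ and $u$ elsewhere.

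Let $O=\{r\}$. The depth of a state is the sum of the depths of its letters. A state is \defn{binary} if all its letters are $u$ (an empty box) or $f_ru$ (a ball). This is equivalent to $\wt(p)\in\RR\alpha_r$.

The time evolution $T_s$ uses $B^{r,s}$ as a carrier, and statements about finite $s$ are made only when this crystal exists. We use just the following standard properties of it. It is regular, its weights lie in the convex hull of $W_0(s\lambda)$, the weights $s\lambda-k\alpha_r$ for $0\le k\le s$ have multiplicity one, and there is an isomorphism $R\colon B\otimes B^{r,s}\to B^{r,s}\otimes B$. Let $c_\mu$ be its element of weight $s\mu$. For states with background $\mu$, we write $T_sp=p'$ if moving the carrier across with $R$ gives
\begin{equation}
\label{eq:carrier}
p_N\otimes c_\mu\longmapsto c_\mu\otimes p'_N\qquad\text{for all large }N.
\end{equation}

The box-ball system is the case $\g=A_1^{(1)}$. Its evolution $T_\infty$ matches each ball with an empty box on its left, as brackets, and exchanges the two. We quote the following facts.

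\begin{thm}[\cite{TS90,FOY00}; see also \cite{IKT12}]
\label{thm:bbs}
In the box-ball system:
\begin{enumerate}[{\rm (a)}]
\item $T_s=T_\infty$ on states with at most $s$ balls, and $T_s$ moves a single block of $\ell$ balls by $\min(s,\ell)$ sites.
\item Suppose blocks of lengths $\ell_1<\dots<\ell_m$ lie far apart from left to right, and $s>\ell_{m-1}$. For large $k$, applying $T_s^k$ gives blocks of the same lengths, and the block of length $\ell_i$ has moved by $k\min(s,\ell_i)+\sum_{j<i}2\ell_j-\sum_{j>i}2\ell_i$.
\item Under $T_\infty$, every state eventually consists of blocks that each move at a speed equal to their length.
\end{enumerate}
\end{thm}

\section{An affine crystal structure on states}
\label{sec:crystal}

Let $p$ have background $\mu$, and let $i\in I$. If $\inner{\alpha_i^\vee}{\mu}=0$, then $u_\mu$ has no signs, so $e_i$, $f_i$ and $S_i$ act on $p$ as on a finite word. Otherwise the background supplies infinitely many signs of one kind on both sides, so every sign of the other kind is paired. In this case we define only $S_i$. It reverses all unpaired signs and produces a state with background $\overline{s_i}\mu$. In both cases $(S_ip)_N=S_i(p_N)$ for large $N$. Hence $\widetilde W$ acts on the set of states of all backgrounds. We write $p^w=S_w^{-1}p$.

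An \defn{$m$-state} is a formal product $q=q_1\otimes\dots\otimes q_m$ of states with a common background $\mu$. If $\inner{\alpha_i^\vee}{\mu}=0$, the operators act by the signature rule. Otherwise $S_i$ acts on each factor separately, as does $\Omega$. When the nonbackground letters of the factors lie in disjoint intervals, ordered from left to right, let $[q]$ be the single state that carries all of them.

\begin{lemma}
\label{lem:local}
Let $X$ be a composite of these operators. Then $X[q]=[Xq]$ once the gaps between the factors exceed a bound that depends only on $X$ and on the factors up to shift. The same holds if only some adjacent factors are merged.
\end{lemma}

\begin{proof}
It suffices to treat one operator, and the claim is clear for $\Omega$. If $\inner{\alpha_i^\vee}{\mu}=0$, then $q$ and $[q]$ have the same signature. Otherwise all pairs of signs in $q_j$ lie in a finite interval, and it is enough that these intervals be disjoint.
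\end{proof}

In particular, $\widetilde W$ acts on $m$-states, and it commutes with shifting the factors independently.

Call a real root $\beta$ a \defn{Levi root} if $\inner{\beta^\vee}{\lambda}=0$. The Levi roots are the real roots of a product $\widehat\g_J$ of affine algebras, with one factor $\widehat\g_K$ for each connected component $K$ of $J$. For $O=\{r\}$ this is the algebra $\widehat\g_{0,r}$ of~\cite{LS}. Its set $\widehat J$ of simple roots consists of the $\alpha_j$ with $j\in J$, together with one root $\beta_K=\overline{\beta_K}+d_K\delta$ for each $K$. The region
\[
\Pi=\{v\in V\mid \beta(v)>0\text{ for all }\beta\in\widehat J\}
\]
contains $\Al$ and is a fundamental chamber for the Weyl group $\widehat W_J\subseteq W$ of $\widehat\g_J$. From~\cite[Prop.~6.3]{Kac} one reads off the following values.
\begin{itemize}
\item In the untwisted types and in type $A_{2n}^{(2)\dagger}$, we have $d_r=d_K=1$.
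\item In type $A_{2n}^{(2)}$, we have $d_r=2$. Also $d_K=1$ if $n\in K$, and $d_K=2$ otherwise.
\item In the other twisted types $X_N^{(\kappa)}$, we have $d_r=\kappa$ if $\alpha_r$ is long, and $d_K=\kappa$ if all roots of $K$ are long. The remaining values are $1$.
\end{itemize}

\begin{dfn}
For $\beta\in\widehat J$, choose $w\in W$ and $i\in I$ with $w\Al\subseteq\Pi$ and $w\alpha_i=\beta$. On $m$-states with background $\lambda$, define
\[
e_\beta=S_we_iS_w^{-1},\qquad f_\beta=S_wf_iS_w^{-1}.
\]
Two $m$-states are \defn{connected} if a monomial in these operators takes one to the other. For $r\in O$, define $T^{(r)}q=q^{t_{\xi_r}}$. When $O=\{r\}$, we write $T_\infty=T^{(r)}$.
\end{dfn}

The definition makes sense because the background of $q^w$ is orthogonal to $\alpha_i^\vee$. Note that $e_\beta$ adds $\overline\beta$ to the weight and that $S_{s_\beta}$ reverses the $\beta$-strings.

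\begin{prop}
\label{prop:operators}
The operators $e_\beta$ and $f_\beta$ do not depend on the choice of $w$ and $i$. They obey the tensor product rule on $m$-states, and they commute with shifts and with every $T^{(r)}$.
\end{prop}

\begin{proof}
A minimal gallery from $\Al$ to $w\Al$ stays in the convex set $\Pi$, so it crosses no Levi hyperplane. Hence $S_w^{-1}$ acts on each factor separately. This gives the tensor product rule, and from now on we consider single states.

Take two alcoves in $\Pi$ with the wall $\beta$, and join their facets by a generic segment in the hyperplane $\beta=0$. The segment meets no other Levi hyperplane, and it passes from facet to facet through faces of codimension two. So it suffices to compare the two alcoves on the positive side of $\beta$ whose facets meet in one such face.

Let $w\Al$ be one of them, and let the face be cut out by $w\alpha_i=\beta$ and $w\alpha_j$. Let $w_{ij}$ be the longest element of $\langle s_i,s_j\rangle$, and put $y=w_{ij}s_i$. Then $y\alpha_i=\alpha_{i'}$ for some $i'\in\{i,j\}$, we have $w_{ij}=s_{i'}y$, and the other alcove is $wy^{-1}\Al$. We must prove
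\begin{equation}
\label{eq:rank_two}
S_yf_ip=f_{i'}S_yp
\end{equation}
for states $p$ whose background $\mu$ satisfies $\inner{\alpha_i^\vee}{\mu}=0\ne\inner{\alpha_j^\vee}{\mu}$.

Suppose $\inner{\alpha_j^\vee}{\mu}>0$ and $f_ip\ne0$, and work with long truncations. Along the reduced word of $y$, each simple coroot pairs positively with the current background. So each reflection acts as the maximal power of the corresponding $f$. Applying maximal powers along a reduced word of $w_{ij}$ takes any element to the lowest element of its $\{i,j\}$-component~\cite{L98}. Thus $S_yp$ and $S_yf_ip$ both lie on the $i'$-string of the same lowest element. Their weights differ by $y\alpha_i=\alpha_{i'}$, which gives~\eqref{eq:rank_two}. If $\inner{\alpha_j^\vee}{\mu}<0$, use $e$'s and the highest element instead. Finally, the same argument for $y^{-1}$ shows that $f_{i'}S_yp\neq0$ implies $f_ip\ne0$.

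Commutation with shifts is clear. The translation $t=t_{\xi_r}$ preserves $\Pi$ and fixes $\beta$. Write $tw=w'\tau$ with $w'\in W$ and $\tau\in\Omega$. Then $w'\Al\subseteq\Pi$ and $w'\alpha_{\tau(i)}=\beta$. Therefore $S_te_\beta S_t^{-1}=S_{w'}e_{\tau(i)}S_{w'}^{-1}=e_\beta$, and likewise for $f_\beta$.
\end{proof}

\begin{ex}
Take $r=1$ in type $A_2^{(1)}$. Then $\beta_K=\delta-\alpha_2=s_1\alpha_0$, so $e_{\beta_K}=S_1e_0S_1$. For instance,
\[
\cdots1\,223\,111\cdots\xrightarrow{S_1}\cdots222\,311\,2\cdots\xrightarrow{e_0}\cdots222\,331\,2\cdots\xrightarrow{S_1}\cdots11\,233\,11\cdots.
\]
The label $223$ changes by the operator $e_0$ of type $A_1^{(1)}$, and the block moves one site to the right.
\end{ex}

\begin{lemma}
\label{lem:binary}
Suppose each letter of $p$ is $u_\nu$ with $\nu=\lambda-\sum_{j\in O'}\alpha_j$ for some $O'\subseteq O$. Regard this letter as holding one ball of each color $j\in O'$. Then $T^{(r)}$ moves the balls of color $r$ by the box-ball evolution $T_\infty$ and leaves the others in place.
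\end{lemma}

\begin{proof}
Follow a generic segment from $v\in\Al$ to $v+\xi_r$. At the alcove $w\Al$, record each letter $u_\nu$ of $p^w$ by the weight $\overline w\nu$.

The reflections $s_j$ for $j\in O$ permute the positive classical roots other than the $\alpha_j$ with $j\in O$. So at a wall not parallel to any of these $\alpha_j$, all the signs are equal. The reflection then acts letter by letter, and the record does not change.

The segment crosses exactly one other wall, namely $d_r\delta-\alpha_r$. There a site with a ball of color $r$ has one $-$, and any other site has one $+$. The reflection changes exactly the unpaired letters. Hence the record changes by $s_r$ at exactly the paired letters, which is the box-ball rule. The final element of $\Omega$ does not change the record, and the linear part of $t_{\xi_r}$ is trivial.
\end{proof}

We come to our first main result.

\begin{thm}
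\label{thm:reduction}
Let $O=\{r\}$. Every $m$-state is connected to an $m$-state whose factors are binary.
\end{thm}

\begin{proof}
Vacuum factors play no role, so we omit them. Suppose there is a counterexample of total depth $\ell$. It has at most $\ell$ factors. Choose $m$ maximal such that the set $Z$ of counterexamples of depth $\ell$ with $m$ factors is nonempty.

\emph{Step 1: $Z$ is finite up to shifts of the factors.}
An element of $Z$ has at most $\ell$ letters other than $u$. If the claim fails, there is a sequence in $Z$ along which these letters are fixed in each factor, each gap between consecutive ones is constant or tends to infinity, and some gap tends to infinity. Cutting at the growing gaps gives an $m'$-state with $m'>m$. By maximality, some monomial makes it binary. By Lemma~\ref{lem:local}, the same monomial makes the late terms of the sequence binary, a contradiction.

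\emph{Step 2: an extremal counterexample.}
The set $Z$ is stable under $\widehat W_J$. Choose $q\in Z$ whose weight has maximal norm and is $J$-dominant. We claim:
\begin{itemize}
\item[($*$)] For all $w\in W$ and $i\in I$, the unpaired $i$-signs of $q^w$ are all equal. For $i\in I_0$, the element $q$ has no unpaired $+$.
\end{itemize}
The first statement is automatic unless $w\alpha_i$ is a Levi root. In that case write $w=vw'$ with $v\in\widehat W_J$ and $w'\Al\subseteq\Pi$, so that $\beta=w'\alpha_i\in\widehat J$. The weight of $q^v$ also has maximal norm. By strict convexity of the norm, $e_\beta$ or $f_\beta$ annihilates $q^v$, as required. The second statement follows from dominance for $i\in J$, and from the background for $i=r$.

The set $Z$ is also stable under $T_\infty^{\pm1}$ by Proposition~\ref{prop:operators}. The translations in $\widehat W_J$, together with a power of $t_{\xi_r}$ lying in $W$, generate a lattice of full rank in $V$. By Step~1 it has a sublattice $L$ of finite index that fixes $q$ up to shifts:
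\begin{equation}
\label{eq:periodic}
q^{t_\eta}=z^{a_1(\eta)}q_1\otimes\dots\otimes z^{a_m(\eta)}q_m\qquad(\eta\in L),
\end{equation}
where the $a_j\colon L\to\ZZ$ are homomorphisms.

We will show that $\wt(q_j)\in\RR\alpha_r$ for every $j$, which contradicts $q\in Z$. Choose $N$ such that all paths in $B$ break only at multiples of $1/N$. Replace each letter by the $N$ straight letters that list its directions. This is Littelmann's stretching of paths, which turns $e_i$ into $e_i^N$~\cite[Sec.~2]{L95}. It commutes with $W$, multiplies weights and shifts by $N$, and preserves ($*$). So we may assume that every letter of $q$ is straight.

\emph{Step 3: a monotone quantity.}
Fix $j$ and a site of $q_j$ that holds a letter $u_\nu$ with $\nu\neq\lambda$. Place a cut in the $j$-th factor immediately to the right of this site. For $w\in W$, put
\[
D(w)=\sum_b\bigl(\overline w\wt(b)-\lambda\bigr),
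\]
where $b$ runs over the letters of $q^w$ to the right of the cut, including those of later factors. Let $c(w,i)\ge0$ be the number of pairs of $i$-signs of $q^w$ that straddle the cut.

By ($*$), $S_i$ reverses all unpaired signs of $q^w$. So if a letter $b$ has $k_\pm$ paired signs $\pm$ and becomes $b'$, then $\overline{s_i}\wt(b')=\wt(b)-(k_--k_+)\overline{\alpha_i}$. Summing over $b$ gives
\begin{equation}
\label{eq:monotone}
D(ws_i)=D(w)-c(w,i)\,\overline{w\alpha_i}.
\end{equation}
A line with direction $\eta$ can leave $w\Al$ through the wall $w\alpha_i$ only if $\overline{w\alpha_i}(\eta)<0$. Hence $D(w)(\eta)$ weakly increases along any generic such line.

Now let $\eta\in\ker a_j$. By~\eqref{eq:periodic}, we have $D(t_\eta w)=D(w)$ for all $w$. If $\overline{w\alpha_i}(\eta)<0$, we can choose a generic segment from $v\in w\Al$ to $v+\eta$ that leaves $w\Al$ through the wall $w\alpha_i$. Monotonicity then forces $c(w,i)=0$. Applying this to $\pm\eta$, we obtain
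\begin{equation}
\label{eq:parallel}
c(w,i)>0\quad\Longrightarrow\quad\overline{w\alpha_i}\text{ vanishes on }\ker a_j.
\end{equation}

\emph{Step 4: conclusion.}
Since $\nu$ is not dominant, $u_\nu$ has a sign $+$ for some $i\in I_0$. This sign is paired by ($*$), so $c(1,i)>0$. By~\eqref{eq:parallel}, $a_j\ne0$ and $\ker a_j$ spans the hyperplane $\ker\alpha_i$. Then~\eqref{eq:monotone} and~\eqref{eq:parallel} show that all differences $D(w)-D(w')$ lie in $\RR\alpha_i$.

Take $\eta\in L$ with $a_j(\eta)$ large. The translations $t_{\pm\eta}$ move all of $q_j$ to opposite sides of the cut, so $D(t_{-\eta})-D(t_\eta)=\wt(q_j)$. Thus $\wt(q_j)\in\RR\alpha_i$. Since $q_j$ has positive depth, $i=r$.
\end{proof}

\section{Solitons}
\label{sec:solitons}

In this section we define the position of a soliton and identify the crystal that the solitons form. For a state $p$ with any background, put
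\[
E(p)=\sum_kH(b_k\otimes b_{k-1}),\qquad M(p)=\sum_kk\,H(b_k\otimes b_{k-1}).
\]
The sums are finite because $u_\mu\otimes u_\mu$ lies in the classical component of $u\otimes u$. The first sum is the state energy $E_1$ of~\cite{LS}.

\begin{lemma}
\label{lem:energy}
Let $O=\{r\}$. The operators $e_\beta$ preserve $E$. The operator $e_{\beta_K}$ decreases $M$ by $d_K$, and the $e_j$ with $j\in J$ preserve $M$. Moreover $H(f_ru\otimes u)=d_r$, and a binary state with $k$ blocks of balls has $E=kd_r$.
\end{lemma}

\begin{proof}
Operators with index $i\ne0$ preserve every local energy. Suppose that one of $e_0$, $f_0$, $S_0$ acts on the site $k$ by $f_0^{n_k}$, where negative powers stand for $e_0$. Then $n_k'=n_k-\inner{\alpha_0^\vee}{\mu}$ vanishes for almost all $k$, and $H(b_k\otimes b_{k-1})$ changes by $n'_{k-1}-n'_k$. So $E$ is unchanged, $M$ increases by $\sum_kn'_k$, and the weight changes by $-\sum_kn'_k\,\overline{\alpha_0}$.

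Consequently the affine weight $\widehat{\wt}(p)=\wt(p)-M(p)\delta$ satisfies $\widehat{\wt}(e_ip)=\widehat{\wt}(p)+\alpha_i$ and $\widehat{\wt}(S_wp)=w\,\widehat{\wt}(p)$ for $w\in W$. Hence $e_\beta$ adds $\beta$ to it, which proves the claims about $M$.

Choose $k>0$ with $t_{k\xi_r}\in W$. By the same formula, $T_\infty^k$ increases $M(p_{r,1})$ by $kd_r$. By Lemma~\ref{lem:binary} it moves the ball $k$ sites, so $H(f_ru\otimes u)=d_r$. The other three binary pairs lie in the classical component of $u\otimes u$, so their energy is $0$.
\end{proof}

\begin{dfn}
Let $O=\{r\}$. A \defn{soliton} is a state $p$ with $E(p)=H(f_ru\otimes u)$. Its \defn{length} is its depth, and its \defn{position} is $x(p)=M(p)/d_r$. Let $\Sol(\ell)$ be the set of solitons of length $\ell$.
\end{dfn}

Clearly $x(zp)=x(p)+1$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:energy},
\begin{equation}
\label{eq:connected}
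\Sol(\ell)=\{\text{states connected to a shift of }p_{r,\ell}\}.
\end{equation}
The same two results give $E\ge d_r$ on every nonvacuum state. Since $E$ is additive when a state is cut at a letter $u$, the nonvacuum letters of a soliton are consecutive. Thus our solitons are exactly those of~\cite[Def.~2.7]{LS}. The depth extends the count of $r$-arrows used there from $B(\clfw_r)$ to all of $B^{r,1}$.

\begin{lemma}
\label{lem:paths}
Let $r\in O$ with $d_r=1$, and let $p$ be connected to $p_{r,\ell}$.
\begin{enumerate}[{\rm (a)}]
\item If $O=\{r\}$, then $x(p)$ is the rightmost site of $p$ not occupied by $u$.
\item If $\g$ is simply-laced, then the $e_j$ with $j\in J$ take $p$ to a shift of $p_{r,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the site $k$ correspond to the time interval $[k,k+1]$. A long truncation of $p_{r,\ell}$ lifts to the LS path with successive directions $\lambda-\delta$, $\lambda-\alpha_r$, $\lambda$. On such a truncation, $e_\beta$ and $f_\beta$ are composites of root operators that act on the two end directions by $ww^{-1}=1$. So a truncation of $p$ also lifts to an LS path whose direction runs from $\lambda-\delta$ to $\lambda$.

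Concatenate its chains into $\lambda-\delta=\mu_0,\dots,\mu_k=\lambda$, so that $\sum_jn_j\beta_j=\delta$. Since $\lambda$ is classically dominant, $\beta_1$ involves $\alpha_0$. Comparing coefficients of $\alpha_0$ gives $n_1=1$ and $\beta_1=\delta-\theta$ for a classical weight $\theta$, and shows that $\beta_2,\dots,\beta_k$ are classical roots. Hence the first break occurs at an integer time $a$, and after that time the path is an LS path for $\g_0$.

It follows that the letters at the sites $\geq a$ form an element of the classical component of $u\otimes\dots\otimes u$. So all local energies vanish except possibly $H(b_a\otimes b_{a-1})$. All letters to the right of $b_a$ equal $u$, and $E(p)\neq0$ forces $b_a\ne u$. This proves (a).

In the simply-laced case, $\theta=\sum_{j\ge2}n_j\beta_j$ is a root with $\inner{\theta^\vee}{\lambda}=n_1=1$. So its coefficients at the nodes of $O$ add up to $1$. The last step of the chain is a cover in the Bruhat order on $W_0\lambda$, so $\mu_{k-1}=\lambda-\alpha_{r_1}$ for some $r_1\in O$. Therefore the last break also occurs at an integer time, and $\beta_2,\dots,\beta_{k-1}$ are supported on $J$. Between the first and last breaks we thus have an LS path for the finite type $J$, with dominant direction $\lambda-\alpha_{r_1}$. The $e_j$ with $j\in J$ raise it to the straight path. The coefficients of $\wt(p)$ at the nodes of $O$ show that $r_1=r$ and that this part has duration $\ell$.
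\end{proof}

The neighbors $r'\sim r$ lie in distinct components of $J$. We write $\boxtimes$ for the outer product of crystals for different factors of $\widehat\g_J$. The next proof compares two finite-type restrictions, as in the uniqueness arguments of~\cite{JS10,OS08}.

\begin{prop}
\label{prop:simply_laced}
Let $\g$ be simply-laced and $r\in O$. The crystal $\mathcal C$ of states connected to shifts of $p_{r,\ell}$, taken modulo shifts, is isomorphic to $\boxtimes_{r'\sim r}B^{r',\ell}$ as a $\widehat\g_J$-crystal.
\end{prop}

\begin{proof}
Let $K$ be the component containing $r'$, with highest root $\theta_K$. The coefficient of $\alpha_{r'}$ in $\theta_K$ is $-\inner{\alpha_r^\vee}{\theta_K}\le1$, so $r'$ is minuscule in $K$. Hence $B^{r',\ell}$ is classically irreducible, and Lemma~\ref{lem:paths}(b) gives an isomorphism $\Psi$ of $J$-crystals. For a component containing no neighbor of $r$, all weights of $\mathcal C$ are orthogonal to its roots, so its operators vanish. We disregard such components.

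Let $J'=\widehat J\setminus\{\alpha_{r'}\mid r'\sim r\}$. The face of $\Pi$ cut out by $J'$ is invariant under translation along $\sum_{j\in O}\xi_j$, and no root other than a Levi root is constant in that direction. So a generic point of this face lies only on Levi hyperplanes. It follows that a single alcove $w\Al\subseteq\Pi$ has every element of $J'$ as a wall.

Thus $S_w^{-1}$ turns all the operators indexed by $J'$ into ordinary crystal operators on finite words. These operators preserve the set of nonbackground sites, so they never join a state to a proper shift of itself. Hence $\mathcal C$ is a sum of highest weight $J'$-crystals. The map $\Psi$ shows that our two crystals have the same character. So there is also a weight-preserving isomorphism $\Psi'$ of $J'$-crystals.

An irreducible module of type $K$ with highest weight $\ell\clfw_{r'}$ is a quotient of a generalized Verma module. Over the Levi subalgebra of $K\setminus\{r'\}$, the latter is the symmetric algebra of an abelian nilradical, twisted by a character. By Schmid's theorem~\cite{S69}, it is multiplicity free. Therefore the weight-preserving automorphism $\Psi^{-1}\Psi'$ of the $(J\cap J')$-crystal $\mathcal C$ is the identity. So $\Psi$ commutes with all the operators.
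\end{proof}

To fold this result we need a fact about the one-row crystals $B_s=B^{1,s}$ of type $A_{k-1}^{(1)}$. We view their elements as vectors in $\ZZ_{\ge0}^k$ with sum $s$.

\begin{lemma}
\label{lem:rows}
For $m\in\{2,3\}$, there is a map $\bigotimes_{j=0}^{m-1}B_{\lfloor(\ell+j)/m\rfloor}\to B_\ell^{\otimes m}$ that preserves maximal elements and intertwines $e_i,f_i$ with $e_i^m,f_i^m$ for all $i\in\ZZ/k\ZZ$.
\end{lemma}

\begin{proof}
Use $R$-matrices to order the factors by decreasing size. The dilation $y\mapsto my$ has the intertwining property, which settles the case $m\mid\ell$. Otherwise we must equalize the sizes.

Given $x\otimes y$ with $|x|\geq|y|$, write $x_a$ closing brackets followed by $y_a$ opening brackets, all labeled $a$, for $a=1,\dots,k$ around a circle. Let $U(x,y)$ be the multiset of labels of the unmatched closing brackets. It has size $|x|-|y|$, and $U(mx,my)=mU(x,y)$. It can only grow when $x$ grows or $y$ shrinks.

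Now cut the circle between $i$ and $i+1$ and match the brackets linearly. Let $F$ move the label of the last unmatched closing bracket from $x$ to $y$. This is a jeu de taquin slide for the order $i+1<\dots<i$, so it commutes with $e_j$ and $f_j$ for $j\ne i$. The brackets counted by $U(x,y)$ are the last $|x|-|y|$ linearly unmatched closing brackets. So if $U(x,y)$ involves only one letter, then $F^c(x\otimes y)$ is independent of the cut for $c\le|x|-|y|$.

For $m=2$, use $y\mapsto F(2y)$. For $m=3$ and sizes $(s+1,s,s)$, use $F_{23}F_{12}^2(3y)$, where the subscripts name the factors involved. For sizes $(s+1,s+1,s)$, use $F_{12}F_{23}^2(3y)$. In the first step, $U$ is $m$ copies of a single letter $a$. Write $\epsilon_a$ for the corresponding unit vector. In the second step we have, respectively,
\[
U(3y_2+2\epsilon_a,3y_3)\subseteq3U(y_2+\epsilon_a,y_3),\qquad U(3y_1,3y_2-2\epsilon_a)\subseteq3U(y_1,y_2-\epsilon_a),
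\]
and again only one letter occurs. So the map is independent of the cut. To check the intertwining at a node, cut at any other node.
\end{proof}

Let $O=\{r\}$. For $r'\sim r$, put $a=-A_{r'r}$ and $a'=-A_{rr'}$. Let $K$ be the component of $J$ containing $r'$, and define the $\widehat\g_K$-crystal
\begin{equation}
\label{eq:labels}
\BB_K(\ell)=\begin{cases}
\bigotimes_{j=0}^{a'-1}B^{r',\lfloor(a\ell+j)/a'\rfloor}&\text{if $\g$ is untwisted},\\[2pt]
B^{r',\ell}&\text{if $\g=A_{2n}^{(2)},A_{2n}^{(2)\dagger}$},\\[2pt]
(B^{r',\ell})^{\otimes a}&\text{otherwise}.
\end{cases}
\end{equation}
Factors $B^{r',0}$ are omitted. Put $\BB(\ell)=\boxtimes_K\BB_K(\ell)$. Our second main result classifies the solitons.

\begin{thm}
\label{thm:solitons}
There is an isomorphism of $\widehat\g_J$-crystals $\Psi\colon\Sol(\ell)/\langle z\rangle\to\BB(\ell)$. It sends $p_{r,\ell}$ to the maximal element.
\end{thm}

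\begin{proof}
For simply-laced $\g$, this is~\eqref{eq:connected} together with Proposition~\ref{prop:simply_laced}. In general, $\Sol(\ell)/\langle z\rangle$ is connected by~\eqref{eq:connected}, and $p_{r,\ell}$ is its only element of weight $-\ell\alpha_r$. By Lemma~\ref{lem:similar}, it suffices to show that $p_{r,\ell}$ is similar to the maximal element of $\BB(\ell)$.

Theorem~\ref{thm:virtual}(a) embeds our states in the states for $\widetilde\g$ and $\widetilde O=\phi^{-1}(r)$. It sends $S_i$ to $\prod_{\phi(j)=i}S_j$. Let $w\mapsto\widetilde w$ be the corresponding map of Weyl groups. A gallery that crosses no Levi hyperplane lifts to a gallery with the same property. Hence $e_\beta$, for $\beta=w\alpha_i$, becomes
\begin{equation}
\label{eq:virtual_ops}
\prod_{\phi(j)=i}e_{\widetilde w\alpha_j}^{\gamma_i}.
\end{equation}
For $\beta=\beta_K$, the roots $\widetilde w\alpha_j$ form an orbit of nonclassical simple Levi roots. So they are the affine simple roots of the components lying over $K$. The factor $\gamma_i$ depends only on the length of $\beta$.

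The image of $p_{r,\ell}$ is a block of $\gamma_r\ell$ sites, each holding a ball of every color in $\widetilde O$. By Lemma~\ref{lem:binary}, the operators $T^{(j)}$ pull the colors arbitrarily far apart. By Proposition~\ref{prop:operators} and Lemma~\ref{lem:local}, the image is therefore similar to $\bigotimes_{j\in\widetilde O}p_{j,\gamma_r\ell}$. By Proposition~\ref{prop:simply_laced}, it is similar to the maximal element of a product of KR crystals. The operators over $K$ act only on the part
\begin{equation}
\label{eq:ambient}
\Bigl(\bigotimes_{\phi(j)=r'}\widetilde B^{j,\gamma_r\ell}\Bigr)^{\otimes k}
\end{equation}
of this product, where $k$ is the number of nodes of $\widetilde O$ adjacent to a given node over $r'$. Note that $a=k\gamma_r/\gamma_{r'}$. It remains to compare~\eqref{eq:ambient}, under the operators~\eqref{eq:virtual_ops}, with $\BB_K(\ell)$.

Suppose first that $\widehat\g_K$ is not of untwisted type $A$. Then it is nonexceptional, and~\eqref{eq:virtual_ops} is its standard folding. Either $k=1$ and $\gamma_{r'}=\gamma_r$, or else $\widehat\g_K$ is $A_2^{(2)}$ or $A_2^{(2)\dagger}$ with $k=2$ and $\gamma_r=1$. In both cases Theorem~\ref{thm:virtual}(b) gives a virtualization of $B^{r',\ell}=\BB_K(\ell)$ in~\eqref{eq:ambient}.

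Suppose now that $\widehat\g_K$ is of untwisted type $A$. The components over $K$ are then copies of $K$, and all scaling factors in~\eqref{eq:virtual_ops} equal $\gamma_{r'}$. The diagram $I_0$ is a path, so $r'$ is an end node of $K$ and all the crystals are one-row crystals. If $\gamma_{r'}\mid\gamma_r$, dilation and the diagonal map embed $(B^{r',\ell\gamma_r/\gamma_{r'}})^{\otimes k}=\BB_K(\ell)$ in~\eqref{eq:ambient}. Otherwise $\g$ is untwisted, $\gamma_r=1$, $\gamma_{r'}=k=a'$, and there is a single copy of $K$. This case is Lemma~\ref{lem:rows}.
\end{proof}

\begin{remark}
\label{rem:correction}
In the last case of~\eqref{eq:labels}, the conjecture in~\cite{LS} has a single factor $B^{r',\ell}$. This is too small when $a>1$. For example, take $r=n$ in type $A_{2n-1}^{(2)}$. The $J$-component of $f_nu$ already supplies $\binom{n+1}{2}$ solitons of length $1$, whereas $B^{n-1,1}$ of type $A_{n-1}^{(1)}$ has $n$ elements. By Theorem~\ref{thm:solitons}, the total is $n^2$.
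\end{remark}

\section{Scattering and the phase shift}
\label{sec:scattering}

In this section $O=\{r\}$. We first show that the evolutions defined by carriers have the same symmetry as $T_\infty$.

\begin{prop}
\label{prop:carrier}
Suppose $B^{r,s}$ exists. Then $T_s$ is defined on every state and commutes with all $e_\beta$ and $f_\beta$. On binary states it is the box-ball evolution. It agrees with $T_\infty$ on states of depth at most $s$, and $T_sp=z^{\min(s,\ell)}p$ for $p\in\Sol(\ell)$.
\end{prop}

\begin{proof}
The elements of $B\otimes B^{r,s}$ with weight in $(s+1)\lambda+\ZZ\alpha_r$ form the $\mathfrak{sl}_2$-crystal $B(1)\otimes B(s)$. This crystal is multiplicity free, so $R$ restricts on it to the $R$-matrix of type $A_1^{(1)}$. This proves the claim about binary states.

Suppose~\eqref{eq:carrier} holds. If $\inner{\alpha_i^\vee}{\mu}=0$, then $c_\mu$ has no signs. So~\eqref{eq:carrier} persists when $e_i$ or $f_i$ is applied to both $p$ and $p'$. Otherwise, for large $N$, the signs of $c_\mu$ are unpaired on both sides of~\eqref{eq:carrier}. Applying $S_i$ then gives~\eqref{eq:carrier} for $S_ip$ and $S_ip'$. Hence the domain of $T_s$ is closed under $e_\beta$ and $f_\beta$, and $T_s$ commutes with them. The remaining claims now follow from Theorems~\ref{thm:reduction} and~\ref{thm:bbs}(a).
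\end{proof}

Put $C_K=d_K/d_r$. By Theorem~\ref{thm:solitons}, a soliton $p$ is determined by the pair $(x(p),\Psi(p))$, and we identify it with this pair. By Lemma~\ref{lem:energy}, this makes $\Sol(\ell)$ a subcrystal of $\QQ\times\BB(\ell)$, where $e_{\beta_K}$ lowers the first coordinate by $C_K$ and the $e_j$ with $j\in J$ preserve it.

Let $H_K$ be the local energy of $\BB_K(\ell)\otimes\BB_K(\ell')$. For $\ell<\ell'$, and for $b\otimes b'\in\BB(\ell)\otimes\BB(\ell')$ with $R(b\otimes b')=\widetilde b'\otimes\widetilde b$, define
\begin{equation}
\label{eq:affine_R}
\begin{gathered}
\mathcal R\bigl((x,b)\otimes(x',b')\bigr)=(x'+\Delta,\widetilde b')\otimes(x-\Delta,\widetilde b),\\
\Delta=2\ell-\sum_KC_KH_K(b\otimes b').
\end{gathered}
\end{equation}
Our third main result says that $\mathcal R$ is the scattering rule, so that $\Delta$ is the phase shift.

\begin{thm}
\label{thm:scattering}
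Let $\ell_1<\dots<\ell_m$ and $\ell_{m-1}<s\le\infty$, and put $v_i=\min(s,\ell_i)$. Let $p_i\in\Sol(\ell_i)$ be solitons placed sufficiently far apart from left to right. Reverse the order of $p_1\otimes\dots\otimes p_m$ by applying $\mathcal R$ to adjacent factors along any reduced word. The result is a product of solitons $\widetilde p_m\otimes\dots\otimes\widetilde p_1$, and for all large $k$,
\[
T_s^k\,[p_1\otimes\dots\otimes p_m]=[z^{kv_m}\widetilde p_m\otimes\dots\otimes z^{kv_1}\widetilde p_1].
\]
\end{thm}

\begin{proof}
We first check that $\mathcal R$ commutes with the crystal operators. Only the effect of $e_{\beta_K}$ on positions is in question. Suppose it acts on the left factor both before and after $R$. Then $x$ and $\Delta$ both drop by $C_K$, so $x'+\Delta$ drops by $C_K$ and $x-\Delta$ is fixed. Suppose it acts on both right factors. Then $x'$ drops and $\Delta$ rises by $C_K$, so only $x-\Delta$ drops. In the two remaining cases $\Delta$ is unchanged, and the operator acts on the soliton of the same length before and after. So the positions change correctly in every case.

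Let $q=p_1\otimes\dots\otimes p_m$. Write $\Sigma_k$ for the chosen composite of maps $\mathcal R$, followed by the shifts $z^{kv_i}$. It commutes with the crystal operators. By Theorem~\ref{thm:reduction}, there is a monomial $X$ such that $Xq$ is binary. Up to shifts there are finitely many $q$ with the given lengths, so finitely many $X$ suffice. Thus, once the gaps exceed a bound depending only on the lengths, $X[q]=[Xq]$ and Theorem~\ref{thm:bbs}(b) applies to $[Xq]$.

The labels of $Xq$ are maximal elements, on which every $H_K$ vanishes. So Theorem~\ref{thm:bbs}(b) says precisely that $T_s^k[Xq]=[\Sigma_kXq]$ for large $k$. In particular, $\Sigma_kq=X^{-1}\Sigma_kXq$ is a product of solitons. The gaps in $\Sigma_kXq$ tend to infinity with $k$. By Propositions~\ref{prop:operators} and~\ref{prop:carrier} and Lemma~\ref{lem:local},
\[
T_s^k[q]=X^{-1}T_s^k[Xq]=X^{-1}[\Sigma_kXq]=[\Sigma_kq].\qedhere
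\]
\end{proof}

\begin{ex}
Take $r=3$ in type $B_3^{(1)}$. After flipping the diagram of $A_2$, we have $\BB(1)=B_1$ and $\BB(3)=B_1\otimes B_2$. The latter is classically reducible, so this case lies outside the theorems of~\cite{LS} on scattering. We have
\[
3\otimes(2\otimes11)\overset{R}{\longmapsto}(3\otimes12)\otimes1,\qquad 3\otimes(1\otimes23)\overset{R}{\longmapsto}(3\otimes12)\otimes3,
\]
with $H=2$ and $H=1$, respectively. So the phase shifts are $0$ and $1$. These labels and shifts match the two evolutions of type $B_3^{(1)}$ displayed in~\cite[Sec.~3]{LS}.
\end{ex}

\begin{ex}
Let $r$ be the trivalent node of $E_8^{(1)}$. A soliton of length $\ell$ is a triple of one-row tableaux of length $\ell$, in alphabets of sizes $2$, $3$ and $5$. The three rows scatter independently. Each $H_K$ takes every value from $0$ to $\ell_1$, so the phase shift takes every integer value from $-\ell_1$ to $2\ell_1$.
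\end{ex}

The same method applies to states that are not given as a product of solitons.

\begin{thm}
\label{thm:resolution}
For every state $p$, there are integers $m_1,\dots,m_L\geq0$ and states $q_1,\dots,q_L$ such that
\[
T_\infty^kp=[z^{kL}q_L\otimes\dots\otimes z^{2k}q_2\otimes z^kq_1]\qquad\text{for all large }k.
\]
The state $q_\ell$ satisfies $T_\infty q_\ell=z^\ell q_\ell$, and it is connected to a binary state with $m_\ell$ blocks, all of length $\ell$. In particular, $q_\ell$ is a soliton when $m_\ell=1$.
\end{thm}

\begin{proof}
For binary $p$, use Theorem~\ref{thm:bbs}(c) and group the blocks by length. In general, choose $X$ with $Xp$ binary, and apply $X^{-1}$ to the formula for $Xp$. By Lemma~\ref{lem:local} and the tensor product rule, $X^{-1}$ acts on each factor by a monomial that is independent of $k$. These monomials commute with $z$ and $T_\infty$.
\end{proof}

\subsection{The remaining node}
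\label{sec:last_node}

Let $\g$ be $A_{2n}^{(2)}$ or $A_{2n}^{(2)\dagger}$, and let $r=n$. Primes refer to the node $n$ of $\g'=D_{n+1}^{(2)}$, read as $A_1^{(1)}$ if $n=1$.

\begin{prop}
\label{prop:last_node}
Splitting each site in two embeds the states for $\g$ in those for $\g'$, and $T_s$ is the restriction of $(T_s')^2$. A state is a soliton for $\g$ exactly when it is one for $\g'$. If lengths are measured in $\g'$, the solitons of length $\ell$ modulo shifts form the crystal $B^{n-1,\ell}$ of type $A_{n-1}^{(1)}$, a single point if $n=1$. They scatter by its $R$-matrix, with a phase shift of $\ell_1-H$ sites.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:virtual}(b) to both $\g$ and $\g'$. It shows that $B^{n,s}$ is generated from the maximal element of $B'^{\,n,s}\otimes B'^{\,n,s}$ by the operators of $\g'$, with those at the node $n$ or $0$ squared. By connectedness, the $R$-matrices for $\g$ are restrictions of those for $\g'$. This gives the first claim.

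The image of the embedding is stable under all $S_i$. It is also stable under $e_\beta$ and $f_\beta$, because the Levi roots of $\g'$ are long and so are not conjugate to $\alpha_0$ or $\alpha_n$. The defining recursion of the local energy gives
\[
\gamma_0H\bigl((b_1\otimes b_2)\otimes(b_3\otimes b_4)\bigr)=H'(b_1\otimes b_2)+2H'(b_2\otimes b_3)+H'(b_3\otimes b_4).
\]
Hence $\gamma_0E=2E'$ and $\gamma_0H(f_nu\otimes u)=2$. So the two notions of soliton agree.

Write $1$ and $2$ for the binary letters of $\g'$. Classically, $B^{n,1}$ is $\bigoplus_{j=0}^nB(\clfw_j)$ in type $A_{2n}^{(2)}$, with $\clfw_0=0$, and it is $B(2\clfw_n)$ in type $A_{2n}^{(2)\dagger}$. So the binary pairs in $B^{n,1}$ are $11,21,22$ in the first case and $11,12,22$ in the second. Thus a block of $\ell$ balls lies in the image at every second position. Lemma~\ref{lem:similar} and Theorem~\ref{thm:solitons} now identify the solitons. Finally, Theorem~\ref{thm:scattering} for $\g'$ has $C_K=2$, and so it gives a phase shift of $2\ell_1-2H$ half-sites.
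\end{proof}

\section{Summary}
\label{sec:summary}

Theorems~\ref{thm:solitons} and~\ref{thm:scattering} and Proposition~\ref{prop:last_node} decide all three parts of~\cite[Conj.~2.10]{LS}.
\begin{itemize}
\item In every untwisted type, the conjecture holds at every node, with $C_r=1$ and $H=\sum_KH_K$. By Lemma~\ref{lem:paths}(a), the position of a soliton is its right end. This accounts for the behavior of positions observed in type $C_3^{(1)}$ in~\cite[Sec.~5]{LS}.
\item In every twisted type, it holds at every node after two corrections. The crystal of labels is given by~\eqref{eq:labels}, or by Proposition~\ref{prop:last_node} at the node treated there. The single integer $C_r$ is replaced by the numbers $C_K$, which may be fractions and may depend on $K$.
\end{itemize}
These statements hold for $T_\infty$ with no hypothesis, and for $T_s$ whenever the carrier $B^{r,s}$ exists.

\end{document}
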